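\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Rc}{\mathcal R}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\bd}{bd}

\title{Open cores of ordered structures without addition}
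\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an expansion of a dense linear order has o-minimal open core if and only if every open definable subset of the line is a finite union of intervals. No group operation is assumed, and the result is new already for expansions of $\pair{\R,<}$. We also give criteria for the open core to be locally o-minimal or d-minimal.
\end{abstract}

\maketitle

\section{Introduction}

O-minimality is a condition on the definable subsets of the line, and the cell decomposition theorem \cite{KPS} turns it into a description of the definable sets of every arity. No algebra is involved: the theorem holds over any dense linear order. Many structures, such as dense pairs \cite{vdD}, fail to be o-minimal only because they define sets which are both dense and codense. Miller and Speissegger \cite{MS} introduced the open core in order to separate such sets from the topology.

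Throughout, $\Mc=\pair{M,<,\dots}$ is an expansion of a dense linear order without endpoints, and parameters are allowed in definitions. An \textbf{interval} is a nonempty open interval with endpoints in $M\cup\{\pm\infty\}$.

\begin{definition}
The \textbf{open core} of $\Mc$ is the structure on $M$ whose basic relations are the open definable subsets of $M^n$, for $n\in\N$. A set is \textbf{constructible} if it is a Boolean combination of open definable sets. $\Mc$ is \textbf{definably complete} (DC) if every nonempty bounded definable subset of $M$ has a supremum and an infimum in $M$.
\end{definition}

\begin{fact}[\cite{MS}]\label{fact:MS}
An expansion $\Rc$ of $\pair{\R,<}$ has o-minimal open core in each of the following cases:
\begin{enumerate}[\upshape(a)]
\item every definable subset of $\R$ is finite or uncountable;
\item $\Rc$ defines addition and multiplication, and every open definable subset of $\R$ has finitely many connected components.
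\end{enumerate}
\end{fact}

The condition on open sets in (b) is necessary for the conclusion. It also follows from (a), because the endpoints of the components of an open set form a countable set. The problem left by Fact~\ref{fact:MS} is whether this condition is sufficient by itself, as the analogy with cell decomposition suggests.

Later work weakened the algebraic assumption without removing it. Dolich, Miller and Steinhorn \cite{DMS} proved that uniformly finite DC expansions of ordered groups have o-minimal open core. Fornasiero \cite{F13} characterized the DC expansions of ordered fields with locally o-minimal open core, and Fujita \cite{Fuj} did the same for ordered groups. The recent theorems of And\'ujar Guerrero \cite{AG} and of Hieronymi and Walsberg \cite{HW} on open cores assume, respectively, a definable uniformity and a field. As far as we know, the case of a bare order has been open since \cite{MS}. We settle it for all dense linear orders.

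\begin{theorem}\label{thm:omin}
The following are equivalent:
\begin{enumerate}[\upshape(I)]
\item the open core of $\Mc$ is o-minimal;
\item every open definable subset of $M$ is a finite union of intervals;
\item $\Mc$ is DC, and every nowhere dense definable subset of $M$ is finite.
\end{enumerate}
\end{theorem}

Notice that (II) allows $\Mc$ to define dense and codense sets. The content of the theorem is that no such subset of the line can be produced from open definable sets by projections and Boolean operations.

A structure on $M$ is \textbf{locally o-minimal} if, for every definable $X\subseteq M$, each point of $M$ lies in an interval $J$ such that $X\cap J$ is a finite union of points and intervals. For ordered groups, the equivalence in the next theorem is \cite[Theorem~1.1]{Fuj}.

\begin{theorem}\label{thm:local}
Let $\Mc$ be DC. The following are equivalent:
\begin{enumerate}[\upshape(I)]
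\item the open core of $\Mc$ is locally o-minimal;
\item every closed definable subset of $M$ with empty interior is discrete.
\end{enumerate}
In this case, every set definable in the open core is constructible.
\end{theorem}

The known proofs use the distance to write an open set as the union of a definable increasing family of closed sets. This leads to the $D_\Sigma$ sets of \cite{MS}, and to a Baire category theorem for increasing families. An order provides no distance. We use instead the family of \emph{all} closed boxes inside the open set. This family is not increasing, but it covers each point for an open set of indices.

\begin{definition}
Let $(Y_w:w\in M^m)$ be a definable family of subsets of $M^n$. Its \textbf{thick union} is the definable set
\[
\bigl\{\,y\in M^n:\ \{w\in M^m: y\in Y_w\}\text{ has nonempty interior}\,\bigr\}.
\]
We consider two conditions on the subsets of the line.
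\begin{enumerate}
\item[(B)] For every definable family $(Y_c:c\in M)$ of nowhere dense subsets of $M$, the thick union is nowhere dense.
\item[(D)] For every definable family of nowhere dense subsets of $M$, there is $k\in\N$ such that each member is a union of $k$ discrete sets.
\end{enumerate}
\end{definition}

The main new step is Proposition~\ref{prop:line}: condition (II) of Theorem~\ref{thm:local} implies (B). The rest of the argument needs only (B) and (D).

\begin{theorem}\label{thm:baire}
Let $\Mc$ be DC and satisfy \textup{(B)}. Then, for all $n,m\in\N$:
\begin{enumerate}[\upshape(I)]
\item the thick union of a definable family $(Y_w:w\in M^m)$ of nowhere dense subsets of $M^n$ is nowhere dense;
\item every coordinate projection of a constructible set has nonempty interior or is nowhere dense.
\end{enumerate}
\end{theorem}

A structure on $M$ is \textbf{d-minimal} (cf.\ \cite{M05}) if every definable subset of $M$ is the union of an open set and finitely many discrete sets, the number of these being bounded in each definable family.

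\begin{theorem}\label{thm:dmin}
Let $\Mc$ be DC and satisfy \textup{(B)} and \textup{(D)}. Then the sets definable in the open core are exactly the constructible ones, and the open core is d-minimal.
\end{theorem}

The hypotheses are sharp in three respects (see \S\ref{sec:path}). In Theorem~\ref{thm:omin}, ``nowhere dense'' cannot be replaced by ``discrete''. The analogous statement for convex sets and weak o-minimality is false. Finally, (B) cannot be omitted from Theorem~\ref{thm:dmin}, even over $\pair{\R,<}$.

The induction in Theorem~\ref{thm:baire} follows the pattern of \cite[1.6]{MS}. Fornasiero \cite{F11} adapted that argument to DC fields in which definably meager subsets of the line are nowhere dense, and developed the corresponding dimension theory; see also \cite{FHW}. Condition (B) is a version of his hypothesis which makes sense without algebra. Proving constructibility by repeatedly removing the locally closed part of a set is a standard device; see \cite{Pil,DM,M05}. The proofs of the four theorems above are self-contained.

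\section{Preliminaries}

\begin{notation}
We write $\cl X$, $\inte X$ and $\bd X$ for the closure, interior and boundary of $X$, and $\partial X\coloneqq\cl X\setminus X$ for its frontier. For $X\subseteq M^d\times M^m$ and $u\in M^d$, the fiber of $X$ over $u$ is $X_u$. A set is \emph{somewhere dense} if it is not nowhere dense. The space $M^0$ is a point, so its only nowhere dense subset is empty.

A \textbf{box} is a product of bounded intervals. A \textbf{closed box} is a product of sets $[a_i,b_i]$ with $a_i<b_i$ in $M$, and a closed box in $M$ is a \textbf{segment}. We identify a closed box in $M^m$ with its tuple of endpoints in $M^{2m}$. A family indexed by a definable subset of $M^m$ is extended to $M^m$ by the empty set.
\end{notation}

\begin{remark}\label{rem:boxes}
Let $U\subseteq M^m$ be open and $y\in U$. The closed boxes $C\subseteq U$ with $y\in\inte C$ form a subset of $M^{2m}$ with nonempty interior. In particular, suppose that a family is indexed by closed boxes and that its members grow when the box shrinks. Then its thick union is its ordinary union.
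\end{remark}

\begin{proviso}
From here to the end of \S\ref{sec:dim}, $\Mc$ is DC.
\end{proviso}

The next two lemmas are well known (cf.\ \cite{M01}).

\begin{lemma}\label{lem:connected}
If $X\subseteq M$ is definable and an interval $J$ is disjoint from $\bd X$, then $J\subseteq X$ or $J\cap X=\emptyset$.
\end{lemma}

\begin{proof}
Otherwise, after possibly replacing $X$ by its complement, there are $a<b$ in $J$ with $a\in X$ and $b\notin X$. Then $\sup(X\cap[a,b])\in J\cap\bd X$.
\end{proof}

\begin{lemma}\label{lem:tube}
Let $C\subseteq M^m$ be a closed box, and let $F\subseteq M^n\times C$ be closed and definable. Then the projection of $F$ to $M^n$ is closed.
\end{lemma}

\begin{proof}
By induction on $m$, we may assume that $C=[a,b]$. Suppose that $F_u=\emptyset$. Let $T$ be the set of $t\in[a,b]$ for which some box $V\ni u$ satisfies $F\cap(V\times[a,t])=\emptyset$. Then $a\in T$; let $s\coloneqq\sup T$. Choose a box $V'\times(s',s'')$ which contains $\pair{u,s}$ and is disjoint from $F$. Some $t\in T$ is larger than $s'$, and intersecting its box with $V'$ shows that $[a,b]\cap(-\infty,s'')\subseteq T$. Hence $s=b\in T$.
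\end{proof}

\begin{definition}
A \textbf{$\Sigma$ set} is the image under a coordinate projection of a set $U\cap F$, where $U$ is open and definable and $F$ is closed and definable.
\end{definition}

Coordinate projections of $\Sigma$ sets are $\Sigma$ sets, and so are their intersections with open or closed definable sets. Every coordinate projection of a constructible set is a finite union of $\Sigma$ sets.

For $X\subseteq M^n$, let $X^{(0)}\coloneqq X$, and let $X^{(j+1)}$ be the set of non-isolated points of $X^{(j)}$. Notice that $X\subseteq Y$ implies $X^{(j)}\subseteq Y^{(j)}$.

\begin{lemma}\label{lem:CB}
If $X$ is a union of $k$ discrete sets, then $X^{(k)}=\emptyset$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $x\in X$, and choose an open set $U$ meeting one of the discrete sets exactly in $x$. Then $(X\cap U)\setminus\{x\}$ is open in $X$ and is a union of $k-1$ discrete sets. Thus $X^{(k-1)}\cap U\subseteq\{x\}$, and $x\notin X^{(k)}$.
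\end{proof}

\section{Unions of nowhere dense subsets of the line}\label{sec:line}

\begin{proviso}
In this section we also assume condition \textup{(II)} of Theorem~\ref{thm:local}. Equivalently, a nowhere dense definable subset of $M$ has no accumulation point in $M$.
\end{proviso}

Consequently, if $X\subseteq M$ is definable and nowhere dense and $X\cap(p,+\infty)$ is nonempty, then the latter set has a least element.

\begin{lemma}\label{lem:chain}
Let $(X_t:t\in T)$ be a definable family of nowhere dense subsets of $M$, linearly ordered by inclusion. Then its union is nowhere dense.
\end{lemma}

\begin{proof}
Suppose that the union is dense in a bounded interval $(p,q)$. Let $R$ be the set of the points $\min(X_t\cap(p,+\infty))$, as $t$ ranges over the indices for which this is defined. Then $R$ is definable, $R\subseteq(p,+\infty)$, and $\inf R=p$.

Let $r<r'$ be points of $R$, coming from the indices $t$ and $t'$. Since $r\in X_t\setminus X_{t'}$, we have $X_{t'}\subseteq X_t$, and so $r'\in X_t$. Thus $R\cap(r,+\infty)\subseteq X_t$ is nowhere dense. This holds for every $r\in R$, so $R$ is nowhere dense. But $R$ accumulates at $p$, a contradiction.
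\end{proof}

\begin{lemma}\label{lem:discrete-union}
Let $D\subseteq M$ be definable and nowhere dense, and let $(X_d:d\in D)$ be a definable family of nowhere dense subsets of $M$. Then its union is nowhere dense. In particular, the image of $D$ under a definable partial function to $M$ is nowhere dense.
\end{lemma}

\begin{proof}
Put $X_d\coloneqq\emptyset$ for $d\notin D$, and $X_{p,q}\coloneqq\bigcup_{p\le d\le q}X_d$. Fix $p$, and let $T$ be the set of $q\geq p$ such that $X_{p,q}$ is nowhere dense. It is a definable initial segment of $[p,+\infty)$ containing $p$.

Suppose that $T$ is bounded, with supremum $s$. Choose $s'<s<s''$ with $D\cap[s',s'']\subseteq\{s\}$, and choose $q\in T$ with $q>s'$. Then $X_{p,s''}\subseteq X_{p,q}\cup X_s$ is nowhere dense. So $s''\in T$, which is absurd.

Hence every $X_{p,q}$ is nowhere dense. We conclude by applying Lemma~\ref{lem:chain} first to the union over $q$, and then to the union over $p$.
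\end{proof}

\begin{proposition}\label{prop:line}
$\Mc$ satisfies \textup{(B)}.
\end{proposition}

\begin{proof}
Let $(Y_c:c\in M)$ be a definable family of nowhere dense subsets of $M$. For $x\in M$ put
\[
O_x\coloneqq\inte\{c\in M: x\in Y_c\}.
\]
We must show that $X\coloneqq\{x:O_x\neq\emptyset\}$ is nowhere dense.

By definable completeness, the maximal convex subsets of a nonempty $O_x$ are intervals. Call an interval \emph{admissible} if it is a maximal convex subset of $O_x$ for some $x$. Let $E\subseteq M$ be the set of finite left endpoints of admissible intervals. For $t\in M$, let $E_t$ be the set of finite left endpoints of the admissible intervals which contain $t$. Both $E$ and the family $(E_t:t\in M)$ are definable.

If $t\in O_x$, then $x\in Y_t$. Thus $E_t$ is the image of $Y_t$ under a definable partial function, namely the one sending $x$ to the left endpoint of the component of $t$ in $O_x$. By Lemma~\ref{lem:discrete-union}, each $E_t$ is nowhere dense.

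\begin{claim}
$E$ is nowhere dense.
\end{claim}

Suppose that $E$ is dense in a bounded interval $(p,q)$. Put
\[
\ell(t)\coloneqq\min\bigl(E_t\cap(p,+\infty)\bigr)
\]
whenever this set is nonempty, and let $L$ be the range of $\ell$. If $(a,b)$ is admissible, $a>p$ and $t\in(a,b)$, then $p<\ell(t)\le a$. Therefore $L$ accumulates at $p$. By the Proviso, $L$ is dense in some interval $J$.

Choose $a=\ell(t)\in J$, and an admissible interval $(a,b)$ containing $t$. We show that
\begin{equation}\label{eq:L}
L\cap(a,t)\subseteq E_t.
\end{equation}
Let $a'=\ell(t')\in(a,t)$, and let $(a',b')$ be an admissible interval containing $t'$. If $t'\le t$, then $t'\in(a,b)$. This gives $a\in E_{t'}$ with $p<a<a'$, against the definition of $\ell(t')$. Hence $a'<t<t'<b'$, and so $a'\in E_t$. This proves \eqref{eq:L}.

Since $a\in J$ and $a<t$, the set $J\cap(a,t)$ is an interval. By \eqref{eq:L}, $E_t$ is dense in it. This contradiction proves the Claim.

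For $a\in M\cup\{-\infty\}$, let
\[
Z_a\coloneqq\bigcup_{b\in M,\ b>a}\{x\in M:(a,b)\subseteq O_x\}.
\]
The sets in this union are linearly ordered by inclusion, and each is contained in some $Y_c$. By Lemma~\ref{lem:chain}, $Z_a$ is nowhere dense. Finally,
\[
X\subseteq Z_{-\infty}\cup\bigcup_{a\in E}Z_a,
\]
and the right-hand side is nowhere dense by the Claim and Lemma~\ref{lem:discrete-union}.
\end{proof}

\section{Unions of nowhere dense sets in higher dimension}

\begin{proviso}
In this section and the next, we assume \textup{(B)} in place of the Proviso of \S\ref{sec:line}.
\end{proviso}

Let $(\mathrm B_n)$ be the assertion of Theorem~\ref{thm:baire}(I) for a given $n$ and all $m$. The assertion $(\mathrm B_0)$ is trivial, and so is the case $m=0$ of each $(\mathrm B_n)$.

\begin{lemma}\label{lem:index}
It suffices to verify $(\mathrm B_n)$ for families indexed by $M$. In particular, $(\mathrm B_1)$ holds.
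\end{lemma}

\begin{proof}
We use induction on $m$. Let $(Y_{c,w}:c\in M,\ w\in M^{m-1})$ be a definable family of nowhere dense subsets of $M^n$. For each $c$, the thick union $Z_c$ of $(Y_{c,w}:w\in M^{m-1})$ is nowhere dense by the inductive hypothesis. The thick union of the whole family is contained in the thick union of $(Z_c:c\in M)$.
\end{proof}

\begin{lemma}\label{lem:Bn}
$(\mathrm B_n)$ holds for every $n$.
\end{lemma}

\begin{proof}
Let $n\geq2$ and assume $(\mathrm B_{n-1})$. Let $(Y_c:c\in M)$ be a definable family of nowhere dense subsets of $M^{n-1}\times M$. We may assume that each $Y_c$ is closed. For a segment $K$, the set $Y_K\coloneqq\bigcap_{c\in K}Y_c$ is closed and nowhere dense. The thick union of the $Y_c$ is $X\coloneqq\bigcup_K Y_K$. By Remark~\ref{rem:boxes}, $X$ is also the thick union of the $Y_K$.

Suppose that $X$ is dense in a box $V\times I$, with $V\subseteq M^{n-1}$. We shall find a fiber of $X$ which is both nowhere dense and dense in $I$.

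For segments $K$ and $J$, the set
\[
A_{K,J}\coloneqq\{u\in M^{n-1}:\{u\}\times J\subseteq Y_K\}
\]
is closed and has empty interior. By Remark~\ref{rem:boxes} and $(\mathrm B_{n-1})$, the union $A$ of these sets is nowhere dense. If $u\notin A$, then every $(Y_K)_u$ is closed with empty interior. Since $X_u$ is the thick union of these fibers, $(\mathrm B_1)$ gives
\begin{equation}\label{eq:small}
X_u\text{ is nowhere dense for every }u\notin A.
\end{equation}

Now let $J\subseteq I$ be a segment, and put
\[
P_J\coloneqq\{u:X_u\cap J\neq\emptyset\},\qquad
P_{K,J}\coloneqq\{u:(Y_K)_u\cap J\neq\emptyset\}.
\]
The set $P_J$ is dense in $V$, and each $P_{K,J}$ is closed by Lemma~\ref{lem:tube}. For every box $V'\subseteq V$, the set $P_J\cap V'$ is the thick union over $K$ of the sets $P_{K,J}\cap V'$. By $(\mathrm B_{n-1})$, one of these is somewhere dense, and therefore contains a box. Thus the interior of $P_J$ is dense in $V$, that is, $V\setminus P_J$ is nowhere dense.

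The sets $V\setminus P_J$ grow when $J$ shrinks. By Remark~\ref{rem:boxes} and $(\mathrm B_{n-1})$, their union $N$, taken over all segments $J\subseteq I$, is nowhere dense. If $u\in V\setminus N$, then $X_u$ meets every segment in $I$, and so it is dense in $I$. Any $u\in V\setminus(A\cup N)$ now contradicts \eqref{eq:small}.
\end{proof}

\begin{lemma}\label{lem:sigma}
A somewhere dense $\Sigma$ set has nonempty interior.
\end{lemma}

\begin{proof}
Let $Y=\pi(U\cap F)\subseteq M^n$, where $\pi$ is a coordinate projection, $U$ is open and definable, and $F$ is closed and definable. For each closed box $C\subseteq U$, the set $Y_C\coloneqq\pi(F\cap C)$ is contained in $Y$, and it is closed by Lemma~\ref{lem:tube}. By Remark~\ref{rem:boxes}, $Y$ is the thick union of the $Y_C$. If $Y$ is somewhere dense, then so is some $Y_C$, by $(\mathrm B_n)$. Being closed, this $Y_C$ has nonempty interior.
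\end{proof}

Lemmas~\ref{lem:Bn} and~\ref{lem:sigma} prove Theorem~\ref{thm:baire}.

\section{Dimension and frontier}\label{sec:dim}

\begin{definition}
Let $X\subseteq M^n$ be definable and nonempty. We write $\dim X$ for the largest $d$ such that some coordinate projection of $X$ to $M^d$ is somewhere dense. We put $\dim\emptyset\coloneqq-1$.
\end{definition}

\begin{lemma}\label{lem:fibers}
Assume \textup{(D)}. Let $Y\subseteq M^d\times M^m$ be definable, with $\dim Y\le d$. Then there are $k\in\N$ and a nowhere dense set $N\subseteq M^d$ such that $(\cl Y)_u$ is a union of $k$ discrete sets for every $u\notin N$.
\end{lemma}

\begin{proof}
For $i=1,\dots,m$, let $G_i\subseteq M^{d+1}$ be the closure of the image of $Y$ under $\pair{u,y}\mapsto\pair{u,y_i}$. Since $\dim Y\le d$, the set $G_i$ is nowhere dense. Hence, for every segment $J$, the closed set $\{u:\{u\}\times J\subseteq G_i\}$ has empty interior. By Remark~\ref{rem:boxes} and $(\mathrm B_d)$, the union $N$ of these sets, over all $i$ and $J$, is nowhere dense.

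For $u\notin N$, the fibers $(G_i)_u$ are nowhere dense. By (D), each of them is a union of $k_0$ discrete sets, with $k_0$ independent of $u$ and $i$. Since $(\cl Y)_u\subseteq\prod_i(G_i)_u$, we can take $k\coloneqq k_0^m$.
\end{proof}

\begin{lemma}\label{lem:isolated}
Let $Z\subseteq M^d\times M^m$ be a $\Sigma$ set, and $F\coloneqq\cl Z$. Let $S$ be the set of $u\in M^d$ such that some isolated point $y$ of $F_u$ satisfies $\pair{u,y}\in\cl(\partial Z)$. Then $S$ is nowhere dense.
\end{lemma}

\begin{proof}
For a closed box $C\subseteq M^m$, let $S_C$ be the set of $u$ such that $F_u\cap C$ consists of a single point $y$, with $y\in\inte C$ and $\pair{u,y}\in\cl(\partial Z)$. By Remark~\ref{rem:boxes}, $S$ is contained in the thick union of the $S_C$. By $(\mathrm B_d)$, it suffices to show that each $S_C$ is nowhere dense.

Suppose that $S_C$ is dense in a box $V$. The set
\[
T\coloneqq\{u\in V: F_u\cap C\text{ has at least two points}\}
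\]
is a $\Sigma$ set, being a projection of
\[
\{\pair{u,y,y'}: u\in V,\ y,y'\in F_u\cap C,\ y\neq y'\}.
\]
It is disjoint from $S_C$, so it has empty interior. By Lemma~\ref{lem:sigma} it is nowhere dense. After shrinking $V$, we may assume that $T$ is empty.

Let $O\coloneqq V\times\inte C$, and let $\pi$ be the projection to $M^d$. The set $\pi(F\cap O)$ contains $S_C\cap V$, and $F\cap O\subseteq\cl(Z\cap O)$. Hence the $\Sigma$ set $\pi(Z\cap O)$ is dense in $V$. By Lemma~\ref{lem:sigma}, it contains a box $V'\subseteq V$.

For $u\in V'$, the fiber $F_u$ has at most one point in $C$, and its subset $Z_u$ has a point in $\inte C$. Thus $F$ and $Z$ coincide on the open set $V'\times\inte C$. This open set is therefore disjoint from $\partial Z$, and hence from $\cl(\partial Z)$. It follows that $S_C\cap V'=\emptyset$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:constructible}
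Assume \textup{(D)}. Then every $\Sigma$ set is constructible.
\end{proposition}

\begin{proof}
Let $Y\subseteq M^n$ be a nonempty $\Sigma$ set. We use induction on $d\coloneqq\dim Y$. Define
\[
Y_0\coloneqq Y,\qquad Y_{j+1}\coloneqq Y_j\cap\cl(\partial Y_j),\qquad F_j\coloneqq\cl Y_j.
\]
Each $Y_j$ is a $\Sigma$ set, and
\[
Y_j\setminus Y_{j+1}=F_j\setminus\cl(\partial Y_j)
\]
is constructible. It is therefore enough to show that $\dim Y_k<d$ for some $k$. The $Y_j$ decrease, and there are finitely many coordinate projections $\pi\colon M^n\to M^d$. So it suffices to find, for each such $\pi$, some $k$ with $\pi(Y_k)$ nowhere dense. We may assume that $\pi$ is the projection onto the first $d$ coordinates.

Take $k$ and $N$ as in Lemma~\ref{lem:fibers}. For $j<k$, let $S_j$ be the nowhere dense set obtained from Lemma~\ref{lem:isolated} with $Z=Y_j$. Let $u\notin N\cup S_0\cup\dots\cup S_{k-1}$. Since $F_{j+1}\subseteq F_j\cap\cl(\partial Y_j)$, we have
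\[
(F_{j+1})_u\subseteq\bigl((F_j)_u\bigr)^{(1)}\qquad\text{for }j<k.
\]
Consequently $(F_k)_u\subseteq((F_0)_u)^{(k)}$, and the last set is empty by Lemma~\ref{lem:CB}. Thus $\pi(Y_k)\subseteq N\cup S_0\cup\dots\cup S_{k-1}$ is nowhere dense.
\end{proof}

\section{Proofs of the main theorems}

We now drop the Provisos. Notice that a constructible set has nowhere dense boundary. Indeed, this holds for open sets, and the boundary of a Boolean combination of sets is contained in the union of their boundaries.

\begin{proof}[Proof of Theorem~\ref{thm:dmin}]
The constructible sets include the open definable sets, the points and the diagonals. They are closed under Boolean operations, permutations of coordinates and products with $M$. By Proposition~\ref{prop:constructible}, they are also closed under coordinate projections. Hence every set definable in the open core is constructible, and the converse is clear.

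Let $(X_t)$ be a family of subsets of $M$ definable in the open core. Each $X_t$ is constructible, so the sets $X_t\setminus\inte X_t$ are nowhere dense. Applying (D) to them gives d-minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(I) implies (II), because closed definable sets are definable in the open core.

Assume (II). Then (D) holds with $k=1$, and (B) holds by Proposition~\ref{prop:line}. By Theorem~\ref{thm:dmin}, every set definable in the open core is constructible. Let $X\subseteq M$ be such a set. Its boundary is closed and nowhere dense, hence discrete. So each $a\in M$ lies in an interval $(a',a'')$ which meets $\bd X$ at most in $a$. By Lemma~\ref{lem:connected}, each of $(a',a)$ and $(a,a'')$ is contained in $X$ or disjoint from it. This gives (I).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omin}]
(I) $\Rightarrow$ (II) is clear.

(II) $\Rightarrow$ (III). Let $X\subseteq M$ be definable, nonempty and bounded above. The set $\{t:\exists x\in X\ t<x\}$ is a nonempty proper open initial segment of $M$. Being a finite union of intervals, it equals $(-\infty,s)$ for some $s\in M$, and then $s=\sup X$. Infima are treated in the same way. If $X$ is definable and nowhere dense, then $M\setminus\cl X$ is a finite union of intervals which is dense in $M$. So $X$ is finite.

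(III) $\Rightarrow$ (I). By Theorem~\ref{thm:local}, a set $X\subseteq M$ definable in the open core is constructible. Its boundary is then nowhere dense, hence finite. By Lemma~\ref{lem:connected}, $X$ is a finite union of points and intervals.
\end{proof}

Block Gorman and Elbaz Saban \cite{BE} showed that having o-minimal open core is not preserved under elementary equivalence. Our criteria determine how much of it is preserved.

\begin{corollary}
\begin{enumerate}[\upshape(I)]
\item In any language containing $<$, the DC expansions of dense linear orders with locally o-minimal open core form an elementary class. In particular, if $\Mc$ has o-minimal open core, then every model of its theory has locally o-minimal open core.
\item Every model of the theory of $\Mc$ has o-minimal open core if and only if $\Mc$ is DC and, in each definable family of nowhere dense subsets of $M$, the members are finite and of bounded cardinality.
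\end{enumerate}
\end{corollary}

\begin{proof}
Definable completeness and condition (II) of Theorem~\ref{thm:local} are expressed by axiom schemes, which gives (I). Nowhere density of a definable set is a first-order condition on its parameters, so (II) follows from Theorem~\ref{thm:omin} and compactness.
\end{proof}

\section{The real case}

In this section $\Rc$ is an expansion of $\pair{\R,<}$; it is automatically DC. A \emph{Cantor set} is a nonempty compact nowhere dense subset of $\R$ without isolated points.

\begin{corollary}
The following are equivalent:
\begin{enumerate}[\upshape(I)]
\item $\Rc$ has o-minimal open core;
\item every open definable subset of $\R$ has finitely many connected components;
\item $\Rc$ defines neither an infinite discrete subset of $\R$ nor a Cantor set.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:omin}, (I) and (II) are equivalent and imply (III). If they fail, then there is an infinite closed nowhere dense definable set $X\subseteq\R$. If $X$ has infinitely many isolated points, these form an infinite discrete definable set. Otherwise $X^{(1)}$ is nonempty, closed, and without isolated points. Intersecting it with a segment which meets it and has endpoints outside $X$, we obtain a definable Cantor set.
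\end{proof}

\begin{corollary}
Let $\Rc$ be an expansion of $\pair{\R,<}$ by closed sets. Then $\Rc$ is d-minimal if and only if it satisfies \textup{(B)} and \textup{(D)}.
\end{corollary}

\begin{proof}
Since $\Rc$ and its open core have the same definable sets, sufficiency is Theorem~\ref{thm:dmin}. Conversely, d-minimality implies (D). The thick union of a family $(Y_c:c\in\R)$ of nowhere dense sets is contained in $\bigcup_{c\in\Q}Y_c$, so it has empty interior by Baire's theorem. If the family is definable and $\Rc$ is d-minimal, the thick union is then a finite union of discrete sets, and hence nowhere dense.
\end{proof}

\begin{remark}
Every expansion of the real field which does not define $\Z$ satisfies (B). In such a structure, the union of an increasing definable family $(X_t:t>0)$ of nowhere dense subsets of $\R$ is nowhere dense, by \cite[Theorem~1.1]{H10} and \cite[\S3]{F11}. Given $(Y_c:c\in\R)$, let $X_t$ be the set of points which belong to $Y_c$ for all $c$ in some subinterval of $[-t,t]$ of length $1/t$. Each $X_t$ is covered by finitely many of the $Y_c$, and $\bigcup_tX_t$ is the thick union of the $Y_c$.
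\end{remark}

\section{Further questions}

A structure on $\R$ is \textbf{noiseless} if each of its definable subsets of $\R$ has nonempty interior or is nowhere dense. Hieronymi and Walsberg \cite{HW} recently proved that an expansion of the real field which does not define $\Z$ has noiseless open core, and they announce an extension to expansions of $\pair{\R,<,+}$. Their argument measures the widths of complementary intervals, and we do not know how to avoid this.

\begin{question}
Let $\Rc$ be an expansion of $\pair{\R,<}$ satisfying (B). Is its open core noiseless?
\end{question}

Theorem~\ref{thm:baire} gives the required dichotomy for projections of constructible sets, and Theorem~\ref{thm:dmin} gives a positive answer under (D).

\section{Pathologies}\label{sec:path}

We close with three examples which delimit the theorems. The first is folklore.

\subsection{Discrete sets are not enough}

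Let $C$ be the middle-thirds Cantor set. The open core of $\pair{\R,<,C}$ is not o-minimal. Nevertheless, a discrete subset of $\R$ definable from $m$ parameters has at most $3m+2$ points. Thus ``nowhere dense'' cannot be replaced by ``discrete'' in Theorem~\ref{thm:omin}. Moreover, the theorem of \cite{DMS} on uniformly finite structures is false without the group.

To see the bound, let $F$ consist of $0$, $1$, the parameters, and the endpoints of the bounded gaps of $C$ whose closures contain a parameter. A component $J$ of $\R\setminus F$ either is disjoint from $C$, or the gaps of $C$ inside $J$ form a countable dense order without endpoints. In the first case, the automorphisms supported on $J$ act transitively on $J$. In the second case they have four orbits in $J$: the points outside $C$, the left endpoints of gaps, the right endpoints of gaps, and the remaining points of $C$. No such orbit has an isolated point, so a discrete set definable from the parameters is contained in $F$.

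\subsection{Convex sets are not enough}

Let $P\subseteq\Q$ be dense and codense, and order $B\coloneqq P\times\Q$ lexicographically. Let $M$ be $\Q$ followed by $B$, and define $f\colon B\to\Q$ by $f(p,q)\coloneqq p$. The set $B$ is clopen and $f$ is locally constant, so the graph of $f$ is closed in $M^2$. Hence the open core of $\pair{M,<,f}$ defines $P$, and it is not weakly o-minimal.

However, every open definable subset of $M$ is a finite union of convex sets. Given finitely many parameters, let $F\subseteq\Q$ consist of those lying in $\Q$ and of the images under $f$ of the others. An automorphism of $\pair{\Q,<,P}$, together with arbitrary order isomorphisms between the corresponding fibers of $f$, gives an automorphism of $\pair{M,<,f}$. So the group fixing the parameters has finitely many orbits in $B$, all of them convex. In each convex component $J$ of $\Q\setminus F$ it has two orbits, $J\cap P$ and $J\setminus P$, both dense in $J$. An invariant open set therefore contains $J$ or is disjoint from it.

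\subsection{Condition (B) is needed}

An expansion of the real field satisfying (D) defines no Cantor set, so it does not define $\Z$, and its open core is noiseless by \cite{HW}. This fails over the bare order.

\begin{proposition}
There is a closed set $A\subseteq\R^2$ such that $\pair{\R,<,A}$ satisfies \textup{(D)} and defines a countable dense subset of $\R$.
\end{proposition}

\begin{proof}
Choose intervals $I_s$, for $s\in\Z^{<\omega}$, as follows. Let $I_\emptyset\coloneqq\R$. The intervals $I_{s^\frown j}$, for $j\in\Z$, are consecutive adjacent subintervals of $I_s$, each of length at most $1/(|s|+1)$, whose closures have union $I_s$. We call $|s|$ the \emph{depth} of $I_s$. Let $A$ be the union of the diagonal and of the set of pairs $\pair{a,b}$ with $(a,b)=I_s$ for some $s\neq\emptyset$. A bounded set contains only finitely many $I_s$ of length at least $\varepsilon$, so $A$ is closed.

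For $n\geq1$, let $E_n$ be the set of endpoints of the intervals of depth $n$. Each $E_n$ is discrete, and any union of infinitely many of them is dense. The set $E\coloneqq\bigcup_nE_n$ is countable and dense. It is definable, being the projection of the part of $A$ off the diagonal.

It remains to verify (D). Code the points of $\R\setminus E$ by the sequences in $\Z^\omega$, and the points of $E_n$ by sequences of $n-1$ integers followed by a half-integer. The order is then lexicographic. Adding a fixed element of $\Z^\omega$ coordinatewise is an automorphism, so the automorphism group is transitive on $\R\setminus E$ and on each $E_n$. Each $I_s$, with the induced relations, is isomorphic to the whole structure. Moreover, $A$ relates no point of $I_s$ to a point outside $I_s$.

Fix a formula $\varphi(x,\bar y)$ of quantifier rank $r$, and write $\equiv_r$ for equivalence up to that rank. In the Ehrenfeucht--Fra\"\i ss\'e game, moves outside $I_s$ can simply be copied. Hence, if $I_s$ contains no entry of $\bar b$ and $x,x'\in I_s$, then
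\begin{equation}\label{eq:EF}
\pair{I_s,x}\equiv_r\pair{I_s,x'}\quad\Longrightarrow\quad\pair{\R,\bar b,x}\equiv_r\pair{\R,\bar b,x'}.
\end{equation}
Let $k$ be the number of $\equiv_r$-classes of structures with one distinguished point, and let $\tau_n$ be the class of $\pair{\R,x}$ for $x\in E_n$. Applying \eqref{eq:EF} to an interval of depth $1$, we see that $\tau_n=\tau_{n'}$ implies $\tau_{n+1}=\tau_{n'+1}$. So every $\tau_n$ with $n\geq k$ occurs infinitely often in the sequence.

Let $X\coloneqq\varphi(\R,\bar b)$ be nowhere dense. Call $I_s$ \emph{occupied} if $s=\emptyset$ or $I_s$ contains an entry of $\bar b$. If $I_s$ is not occupied, then
\begin{equation}\label{eq:depth}
X\cap I_s\subseteq E_{|s|+1}\cup\dots\cup E_{|s|+k}.
\end{equation}
Indeed, by \eqref{eq:EF}, any other point of $X\cap I_s$ would force $X$ to contain either $I_s\setminus E$, or $I_s\cap E_n$ for infinitely many $n$. In both cases $X$ would be dense in $I_s$.

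The entries of $\bar b$ form a discrete set. The endpoints of occupied intervals accumulate only at these entries, so those which are not entries form a second discrete set. Let $X_0$ be what remains of $X$ after removing these two sets. For $x\in X_0$, let $n(x)$ be the largest depth of an occupied interval containing $x$. The function $n$ is finite and locally constant on $X_0$. Each $x\in X_0$ lies either in $E_{n(x)+1}$ or in an unoccupied interval of depth $n(x)+1$. By \eqref{eq:depth},
\[
X_0=\bigcup_{j=1}^{k+1}\{x\in X_0: x\in E_{n(x)+j}\},
\]
and each set in this union is discrete. Thus $X$ is a union of $k+3$ discrete sets, and $k$ depends only on $\varphi$.
\end{proof}

\end{document}
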